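# Degrees of Freedom of the Three-User Interference Channel with Local and Partially Shared CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-user single-antenna interference channel under fast Rayleigh fading, when the transmitters hold different channel state information (CSIT). With global CSIT this channel has 3/2 degrees of freedom (DoF). With local CSIT, where each transmitter knows only its outgoing gains, 6/5 DoF were known to be achievable, but no matching converse was available. We prove that 6/5 is optimal among all codes and determine the whole DoF region. If the remaining gains are also known with error variance $P^{-\alpha}$, the sum DoF is exactly $6/5+3\alpha/10$. The converse rests on an entropy inequality for a sum of two independent signals with one unknown coefficient. We then specialize it to patterns of CSIT exchange among the transmitters. Sharing the gains of one transmitter gives exactly 5/4 DoF, and unidirectional sharing along a chain gives exactly 4/3. In total, the sum DoF is determined for 47 of the 64 patterns.

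## I. Introduction

Interference alignment allows every user of a wireless interference network to obtain half of its interference-free DoF [1]. The beamformers that achieve this depend on all the cross gains of the network. However, a transmitter (TX) can usually learn only the gains of its own outgoing links, through reciprocity or feedback from the receivers (RXs). Everything else must be exchanged between the TXs before the channel changes. It is therefore important to know how much of the alignment gain survives when this exchange is absent or incomplete.

### A. Interference alignment with distributed CSIT

We consider three single-antenna TX–RX pairs, the smallest interference channel in which alignment increases the DoF. Each TX knows its outgoing gains exactly, a configuration called *local* CSIT. It may acquire further knowledge in two ways: by receiving the exact gains of some other TXs, and through common estimates of limited precision. Messages are not shared.

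The RXs know the whole channel, and the encoders may be nonlinear and use their CSIT noncausally. Any loss we establish is thus caused only by the way CSIT is distributed.

### B. Contributions and related works

Lee, Tandon, and Heath [2] showed that 6/5 DoF are achievable with local CSIT, even with some feedback delay in a block-fading model. They gave no matching converse. The broader question of which TX needs which gains was posed by de Kerret and Gesbert [3]. It has been studied through the feasibility of single-stream linear alignment [4] and through the DoF of specific schemes [5]. For delayed CSIT, a different model, [6] bounds the DoF of linear schemes by 9/7. For the configurations studied here, the best previous outer bound known to us is the global-CSIT value 3/2.

Our first main result is a set of outer bounds valid for all codes. In the second part we match them, obtaining the exact DoF region under local CSIT, under unidirectional sharing, and under sharing of one TX's gains, for every precision of the common estimates. In particular, the value 6/5 of [2] is optimal when the fading is independent across channel uses.

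The proofs build on several known ideas.

- Our key lemma is an entropic relative of the aligned images argument of Davoodi and Jafar [7]. It identifies the signal scale at which alignment occurs. For independent inputs, it also shows that estimates of quality $\alpha$ cost only $\alpha/2$ in the bound.
- Conditionally independent copies and Ruzsa-type chains are standard in entropic sumset theory [8], which was applied to interference channels in [9].
- Our schemes combine alignment chains [10], decoding of integer sums [11], and a power layer matched to the CSIT precision [12].

### C. Organization and notation

Section II describes the model. Section III presents the outer bounds, and Section IV applies them to specific sharing patterns. Section V compares the patterns and lists those left open. The longer proofs are in the Appendix.

Logarithms are in base 2. The indices $k,l,m$ are always distinct elements of $\{1,2,3\}$ when they appear together, except in sums over all TXs. Signals are vectors over a block of $n$ channel uses, and products and quotients of vectors are componentwise. We write $\lfloor\cdot\rceil$ for componentwise rounding to the Gaussian integers $\mathbb Z[i]$, $\mathbf 1=(1,1,1)$, and $\mathbf e_k$ for the unit vectors. The letter $C$ denotes constants that do not depend on $n$, the power $P$, or the code.

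## II. System model and preliminaries

### A. Channel model

At time $t$, RX $k$ observes
$$
Y_k(t)=\sum_{l=1}^3 h_{kl}(t)X_l(t)+N_k(t),
$$
where the noise samples and the gains are i.i.d. $\mathcal{CN}(0,1)$.

Fix $\alpha\in[0,1]$ and let $\sigma^2:=P^{-\alpha}$. Each gain is written as $h=\hat h+\tilde h$, with $\hat h\sim\mathcal{CN}(0,1-\sigma^2)$ and $\tilde h\sim\mathcal{CN}(0,\sigma^2)$. These terms are independent of each other, across links, and across time. The estimates $\hat h$ are known to all nodes, and they vanish when $\alpha=0$. The RXs know $\mathbf H$, the collection of all gains and estimates in the block.

### B. Distributed encoding

We call $(h_{1l},h_{2l},h_{3l})$ *column* $l$. A *sharing pattern* assigns to each TX $l$ a set $\mathcal S_l\ni l$ of columns that it knows exactly. There are 64 patterns.

The messages $W_1,W_2,W_3$ are uniform and independent of each other and of the channel. The input $X_l$ is an arbitrary function of $W_l$, the estimates, and the columns in $\mathcal S_l$ over the whole block. It satisfies $\mathsf E\|X_l\|^2\le nP$.

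**Definition 1.** Column $m$ is *private* if no TX other than TX $m$ knows it exactly. TX $l$ is *informed* if $\mathcal S_l=\{1,2,3\}$.

### C. Performance metric

A rate triple is achievable if the average error probability $p_e$ can be made to vanish as $n\to\infty$. The DoF region $\mathcal D(\alpha)$ is the closure of the set of $\mathbf d\in\mathbb R_+^3$ for which some achievable rates satisfy $\liminf_{P\to\infty}R_k(P)/\log P\ge d_k$ for all $k$. It is convex by time sharing. The sum DoF is $D(\alpha):=\max_{\mathbf d\in\mathcal D(\alpha)}(d_1+d_2+d_3)$.

## III. Outer bounds under distributed CSIT

This section establishes the following result. The first inequality is classical [1], and the other two capture the cost of distributed knowledge.

**Theorem 1.** *Every $\mathbf d\in\mathcal D(\alpha)$ satisfies*
$$
d_k+d_l\le 1 \qquad\text{for all } k\ne l, \tag{1}
$$
$$
d_m+2d_k+2d_l\le 2+\frac{\alpha}{2}\qquad\text{if column } m \text{ is private}, \tag{2}
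$$
$$
d_1+d_2+d_3\le \frac43+\frac{\alpha}{6}\qquad\text{if some TX is not informed}. \tag{3}
$$

*Proof.* The proof is given in Section III-C, after two lemmas. ∎

### A. Entropies at finite precision

Fix a code and $P\ge16$. Let $r_k:=nR_k$ and $L:=n\log P$. We write $a\lesssim b$ if
$$
a\le b+C\big(n\log\log P+p_e(r_1+r_2+r_3)\big),
$$
and $a\approx b$ if this holds in both directions. Such error terms do not affect the DoF.

The symbol $H[A|B]$, with square brackets, denotes the Shannon entropy obtained by rounding every complex vector in $A$ and $B$ and adding $\mathbf H$ to the conditioning.

Let $\Delta(t)$ be the largest of the numbers $|h(t)|$, $1/|h(t)|$ and $|\tilde h(t)|/\sigma$ over the nine links. Then $\Delta(t)\ge1$ and $\mathsf E\log\Delta(t)\le C$. A coefficient is *tame* if it is a function of $\mathbf H$ bounded in modulus by $C\Delta(t)^C$. In particular, Laurent monomials in the gains are tame.

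**Definition 2.** A *scale* is a random vector $\beta\in\{1,2,4,\dots\}^n$, arbitrarily correlated with the messages and the channel, whose *size*
$$
|\beta|:=\mathsf E\sum_{t=1}^n2\log\beta(t)
$$
is at most $CL$. The *coarse entropy* of $X$ is $e_\beta(X):=H[X/\beta\mid\beta]$.

We repeatedly use three facts.

**(F1)** $H(\beta)\lesssim0$. Indeed, a nonnegative integer variable with mean $\mu$ has entropy at most $\log(e(1+\mu))$. Apply this to each $\log\beta(t)$ and use concavity. Conditioning on a scale therefore changes any entropy by $\lesssim0$, and entropies involving $X/\beta$ are understood to be conditioned on $\beta$.

**(F2)** Suppose that $\beta$ and a vector $\hat V$ are functions of $(B,\mathbf H)$, and that $|V-\hat V|\le C\Delta^C\beta$ componentwise. Then $H[V|B]\lesssim|\beta|$, by counting lattice points in a disk. Taking $\beta\equiv1$ shows that a tame linear combination of conditioning vectors has conditional entropy $\lesssim0$.

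**(F3)** If $V$ is a tame linear combination of inputs, then $H[V]\lesssim L$. This follows by applying $H(\lfloor v\rceil)\le\log(1+\mathsf E|v|^2)+C$ to each component given $\mathbf H$, and then using Jensen's inequality and the power constraint.

Let $J_k:=h_{kl}X_l+h_{km}X_m$ be the interference at RX $k$. The next lemma collects the consequences of decodability. It holds under any CSIT.

**Lemma 1.** *For every scale $\beta$:*

*(a)* $H[X_k]\approx r_k$ *and* $H[h_{kk}X_k+h_{kl}X_l]\gtrsim r_k+r_l$;

*(b)* $H[J_k]\lesssim L-r_k$;

*(c)* $|\beta|+e_\beta(X_k)+e_\beta(X_l)\gtrsim r_k+r_l$;

*(d)* $H[J_k]\gtrsim r_l-e_\beta(X_l)+e_\beta(X_m)$.

*Proof.* See Appendix A. ∎

### B. Sums with an unknown coefficient

By (F2), a tame combination of $X$ and $X'$ has entropy $\lesssim|\beta|+e_\beta(X)+e_\beta(X')$ for every scale $\beta$. The following lemma shows that, when one coefficient is hidden from both encoders, this bound is attained at some scale, up to a loss of $\alpha L/2$.

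**Lemma 2.** *Let $g$ be the gain of one link. Let $X$ and $X'$ be produced from independent messages $W$ and $W'$ by two of the encoders, possibly the same one, neither of which knows $g$ exactly. Let $a,a'$ be Laurent monomials, up to sign, in the other gains. Then there is a scale $\beta$ such that*
$$
H[aX+ga'X']\ \gtrsim\ |\beta|+e_\beta(X)+e_\beta(X')-\frac{\alpha L}{2}.
$$

*Proof.* See Appendix B. ∎

### C. Proof of Theorem 1

Inequality (1) follows from Lemma 1(a) and (F3).

*Proof of (2).* Eliminating $X_m$ from the interference at the other two RXs gives
$$
F:=J_k-\frac{h_{km}}{h_{lm}}J_l=h_{kl}X_l-h_{km}\frac{h_{lk}}{h_{lm}}X_k .
$$
Neither TX $k$ nor TX $l$ knows $h_{km}$. Lemma 2 and Lemma 1(c) therefore give
$$
H[F]\gtrsim r_k+r_l-\alpha L/2 .
$$
The vector $F$ is a tame combination of $J_k$ and $J_l$, and it is also a function of $(W_k,W_l,\mathbf H)$. Hence
$$
H[J_k]+H[J_l]\ \gtrsim\ H[F]+H[J_k,J_l\mid W_k,W_l]\ \gtrsim\ H[F]+r_m .
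$$
By Lemma 1(b), the left side is $\lesssim2L-r_k-r_l$. Thus $r_m+2r_k+2r_l\lesssim(2+\alpha/2)L$, which proves (2).

*Proof of (3).* Suppose that TX 1 is not informed, so that it lacks some cross gain $g$. Let $X_1'$ be the output of encoder 1 for a fresh message $W_1'$ and the same channel. Define $J_2':=h_{21}X_1'+h_{23}X_3$. Lemma 1 applies equally with $X_1'$ in place of $X_1$.

Eliminating $X_2$ and $X_3$ gives
$$
F:=\frac{J_2'}{h_{21}}-\frac{h_{23}}{h_{21}h_{13}}J_1+\frac{h_{23}h_{12}}{h_{21}h_{13}h_{32}}J_3=X_1'+\tau X_1,
\qquad
\tau:=\frac{h_{12}h_{23}h_{31}}{h_{21}h_{32}h_{13}} .
$$
Given $(W_1,W_1')$, the vectors $J_3$ and $J_1$ determine $X_2$ and $X_3$ through tame combinations. Arguing as above, we obtain
$$
3L-r_1-r_2-r_3\ \gtrsim\ H[J_1,J_2',J_3]\ \gtrsim\ H[F]+r_2+r_3 . \tag{4}
$$

Every cross gain occurs exactly once in $\tau$. Hence either $F$ or $F/\tau$ has the form required by Lemma 2, and $H[F]\approx H[F/\tau]$. So there is a scale $\beta$ with
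$$
H[F]\gtrsim|\beta|+e_\beta(X_1)+e_\beta(X_1')-\alpha L/2 . \tag{5}
$$

We use this scale at two different RXs. Lemma 1(b) and (d) at RX 2 give
$$
e_\beta(X_1)-e_\beta(X_3)\gtrsim r_1+r_2-L .
$$
Lemma 1(c) for the pair $(X_3,X_1')$ gives
$$
|\beta|+e_\beta(X_1')+e_\beta(X_3)\gtrsim r_1+r_3 .
$$
When these are added, $e_\beta(X_3)$ cancels, and (5) becomes
$$
H[F]\gtrsim2r_1+r_2+r_3-L-\alpha L/2 .
$$
Substituting into (4) yields $3(r_1+r_2+r_3)\lesssim(4+\alpha/2)L$, which proves (3). ∎

## IV. Applications to CSIT sharing patterns

We now show that Theorem 1 is tight for several patterns. All our schemes have the following form.

**Definition 3.** A *monomial scheme* of length $T$ assigns to each TX $l$ a finite set $\mathcal M_l$ of Laurent monomials in the cross gains that TX $l$ knows exactly. For each RX $k$, the set
$$
\{h_{kl}\,\mu:\ l\in\{1,2,3\},\ \mu\in\mathcal M_l\}
$$
must contain at most $T$ distinct monomials. The *point* of the scheme is $\mathbf c:=(|\mathcal M_1|,|\mathcal M_2|,|\mathcal M_3|)/T$.

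Each monomial carries one symbol, repeated over $T$ slots. Two symbols align at a RX when they arrive with the same monomial. Desired symbols never align with interference, because only they carry the factor $h_{kk}$. The origin and the unit vectors $\mathbf e_k$ are points of trivial schemes with $T=1$.

**Lemma 3.** *If $\mathbf c$ is the point of a monomial scheme, then $(1-a)\mathbf c+\frac a2\mathbf 1\in\mathcal D(\alpha)$ for every $a\in[0,\alpha]$.*

*Proof.* See Appendix C. ∎

Let $\pi_m:=1$ if column $m$ is private, and $\pi_m:=0$ otherwise. The next lemma reduces the characterization of the whole region to finding one scheme.

**Lemma 4.** *Suppose that a monomial scheme has a point $\mathbf c$ with positive entries such that*
$$
c_k+c_l+\tfrac12\pi_mc_m=1\qquad\text{for } m=1,2,3. \tag{6}
$$
*Then $\mathcal D(\alpha)$ is the set of nonnegative triples satisfying (1) and (2), and*
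$$
D(\alpha)=(1-\alpha)(c_1+c_2+c_3)+\tfrac32\alpha .
$$

*Proof.* Let $\mathbf d\ge0$ satisfy (1) and (2). Put $a:=\min\{\alpha,\,2\min_id_i\}$ and $\mathbf d':=\mathbf d-\frac a2\mathbf 1\ge0$. We claim that
$$
d_k'+d_l'+\tfrac12\pi_md_m'\le1-a\qquad\text{for } m=1,2,3. \tag{7}
$$
If $a=\alpha$, this is a rewriting of (1) when $\pi_m=0$, and of (2) when $\pi_m=1$. If $a<\alpha$, then $\mathbf d'$ has a zero entry. Its other two entries sum to at most $1-a$ by (1), and (7) follows.

Let $\lambda:=\min_id_i'/c_i$, attained at the index $m$. The vector $\mathbf d'-\lambda\mathbf c$ is nonnegative and its $m$-th entry is zero. By (6) and (7), its entries sum to at most $1-a-\lambda$. Therefore
$$
\mathbf d'\in(1-a)\,\mathrm{conv}\{\mathbf 0,\mathbf e_1,\mathbf e_2,\mathbf e_3,\mathbf c\},
$$
and $\mathbf d\in\mathcal D(\alpha)$ by Lemma 3 and convexity. The reverse inclusion is Theorem 1.

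Finally, (6) implies $1\le\sum_ic_i\le3/2$. Hence $\sum_id_i\le(1-a)\sum_ic_i+3a/2$, and this bound is largest at $a=\alpha$, where Lemma 3 attains it. ∎

### A. No CSIT sharing

We first consider local CSIT, that is, $\mathcal S_l=\{l\}$ for all $l$.

**Theorem 2.** *Under local CSIT, $\mathcal D(\alpha)$ is the set of $\mathbf d\ge0$ such that, for all distinct $k,l,m$,*
$$
d_k+d_l\le1,\qquad d_m+2d_k+2d_l\le2+\frac\alpha2 .
$$
*In particular, $D(\alpha)=\dfrac65+\dfrac{3\alpha}{10}$.*

*Proof.* Take $T=5$ and $\mathcal M_l=\{1/h_{kl},\,1/h_{ml}\}$. At RX $k$, the interfering monomials are
$$
1,\qquad h_{kl}/h_{ml},\qquad h_{km}/h_{lm},
$$
where the first is shared by both interferers. With the two desired monomials, there are five in total. The point $\mathbf c=\frac25\mathbf 1$ satisfies (6) with all $\pi_m=1$, so Lemma 4 applies. ∎

For $\alpha=0$, this scheme recovers the achievable value of [2] and uses only the current local gains. The converse shows that neither nonlinear coding nor knowledge of future local gains can improve on it. As $\alpha$ grows from 0 to 1, the sum DoF rises linearly to the global-CSIT value.

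### B. Unidirectional CSIT sharing

We next let the gains be forwarded along a chain, so that $\mathcal S_l=\{1,\dots,l\}$.

**Theorem 3.** *Suppose that TX 3 is informed and column 3 is private, as under unidirectional sharing. Then $\mathcal D(\alpha)$ is the set of $\mathbf d\ge0$ satisfying (1) and*
$$
d_3+2d_1+2d_2\le2+\frac\alpha2 .
$$
*Moreover, every pattern with exactly one or two informed TXs has $D(\alpha)=\dfrac43+\dfrac\alpha6$.*

*Proof.* Let TX 3 be informed. Take $T=3$ and
$$
\mathcal M_1=\Big\{\frac1{h_{31}}\Big\},\qquad
\mathcal M_2=\Big\{\frac1{h_{32}}\Big\},\qquad
\mathcal M_3=\Big\{\frac{h_{21}}{h_{23}h_{31}},\ \frac{h_{12}}{h_{13}h_{32}}\Big\}.
$$
At RX 3, both interfering symbols arrive with the monomial $1$. At RX 2, the symbol of TX 1 aligns with the first symbol of TX 3. At RX 1, the symbol of TX 2 aligns with the second symbol of TX 3. Each RX thus sees three monomials.

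The point $\mathbf c=(\frac13,\frac13,\frac23)$ satisfies (6) with $(\pi_1,\pi_2,\pi_3)=(0,0,1)$, so Lemma 4 gives the region.

The scheme needs only one informed TX. By Lemma 3 it achieves the sum $4/3+\alpha/6$, which matches (3) whenever some TX is not informed. ∎

Theorem 3 shows that a second informed TX adds nothing to the sum DoF. It also shows that TX 2 gains nothing from reading the CSIT that it forwards along the chain.

### C. Sharing a single column

**Theorem 4.** *Suppose that columns 2 and 3 are private and column 1 is not. Then $\mathcal D(\alpha)$ is the set of $\mathbf d\ge0$ satisfying (1), and (2) for $m=2,3$. In particular, $D(\alpha)=\dfrac54+\dfrac\alpha4$.*

*Proof.* By symmetry, assume that TX 2 knows column 1. Take $T=4$ and
$$
\mathcal M_1=\Big\{\frac1{h_{21}}\Big\},\qquad
\mathcal M_2=\Big\{\frac{h_{31}}{h_{21}h_{32}},\ \frac1{h_{12}}\Big\},\qquad
\mathcal M_3=\Big\{\frac1{h_{23}},\ \frac1{h_{13}}\Big\}.
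$$
Two of the five symbols align at each RX, with monomial $1$ at RX 1 and RX 2, and with monomial $h_{31}/h_{21}$ at RX 3. The point $\mathbf c=(\frac14,\frac12,\frac12)$ satisfies (6) with $(\pi_1,\pi_2,\pi_3)=(0,1,1)$, so Lemma 4 applies. ∎

## V. Comparison among sharing patterns

The table lists all 64 patterns. The first three rows are Theorems 2, 4 and 3, and the fourth is [1].

| Pattern | Count | $D(0)$ | $D(\alpha)$ |
|---|---|---|---|
| No column shared | 1 | $6/5$ | $6/5+3\alpha/10$ |
| Exactly one column shared | 9 | $5/4$ | $5/4+\alpha/4$ |
| One or two informed TXs | 36 | $4/3$ | $4/3+\alpha/6$ |
| Three informed TXs | 1 | $3/2$ | $3/2$ |
| No informed TX, two columns shared | 15 | in $[5/4,\,4/3]$ | open |
| Cyclic sharing | 2 | in $[9/7,\,4/3]$ | open |

We have not determined the sum DoF in the last two rows. Their upper bounds come from (3), and the lower bound $5/4$ comes from the scheme of Theorem 4.

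For the lower bound $9/7$, let TX $l+1$ know column $l$, with indices taken cyclically. Assign the monomials $1/h_{21}$, $h_{31}/(h_{21}h_{32})$ and $1/h_{23}$ to TXs 1, 2 and 3, and add the two cyclic shifts of this assignment. Each TX then has three symbols, and two pairs of symbols align at each RX. Hence $T=7$ suffices.

## VI. Concluding remarks

We have determined the DoF region of the three-user interference channel with local CSIT, and how it grows with the precision of shared estimates and under several patterns of exact sharing. Of the 1/2 DoF that alignment adds to time division, exactly 1/5 is available without any exchange of CSIT. The last 1/6 is obtained only when all three TXs are informed.

The 17 patterns in the last two rows of the table remain open, as does the exact DoF for more than three users. Our converse also uses the independence of the fading across channel uses, and we do not claim it for longer coherence times.

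## Appendix: Proofs

### A. Proof of Lemma 1

Let $\bar Y_k:=Y_k-N_k$. Fano's inequality gives $H(W_k|Y_k,\mathbf H)\lesssim0$. Each rounding error has squared modulus at most $1/2$, so
$$
I(W_k;Y_k\mid\lfloor\bar Y_k\rceil,\mathbf H)\le h(Y_k-\lfloor\bar Y_k\rceil)-h(N_k)\le n\log\tfrac32 ,
$$
where $h(\cdot)$ is differential entropy. Therefore
$$
H[W_k\mid\bar Y_k]\lesssim0 . \tag{8}
$$

*(a)* By independence of the messages, (F2) and (8),
$$
H[W_k|X_k]=H[W_k|X_k,W_l,W_m]\lesssim0 .
$$
Since $X_k$ is a function of $(W_k,\mathbf H)$, this gives $H[X_k]\approx r_k$.

Let $A:=h_{kk}X_k+h_{kl}X_l$. In the same way, $H[W_k|A]=H[W_k|A,W_m]\lesssim0$. By (F2), $H[X_l|A,W_k]\lesssim0$, and we have just shown that $H[W_l|X_l]\lesssim0$. Thus $H[W_k,W_l|A]\lesssim0$, and so $H[A]\gtrsim r_k+r_l$.

*(b)* By (F3), (8) and (F2),
$$
L\gtrsim H[\bar Y_k]\gtrsim r_k+H[\bar Y_k|W_k]\approx r_k+H[J_k].
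$$

*(c)* The rounded vectors $X_k/\beta$ and $X_l/\beta$ determine $A$ up to an error of at most $C\Delta\beta$. By (F1) and (F2),
$$
H[A]\lesssim e_\beta(X_k)+e_\beta(X_l)+|\beta| .
$$
The claim now follows from (a).

*(d)* The vector $X_m/\beta$ is a tame combination of $J_k/\beta$ and $X_l/\beta$. Hence
$$
\begin{aligned}
H[J_k]&\gtrsim H[J_k,\,X_m/\beta\mid X_l/\beta]\\
&\ge H[X_m/\beta\mid X_l/\beta]+H[J_k\mid X_l/\beta,\,W_m].
\end{aligned}
$$
The messages are independent given $\mathbf H$, and conditioning on $\beta$ creates at most $H(\beta)$ of mutual information between them. So the first term is $\gtrsim e_\beta(X_m)$. By (F2), the second term is
$$
\gtrsim H[X_l\mid X_l/\beta,\,W_m]\gtrsim H[X_l]-e_\beta(X_l),
$$
and (a) concludes the proof. ∎

### B. Proof of Lemma 2

Let $F:=aX+ga'X'$. Let $\Theta$ consist of all the estimates and all the gains other than $g$, so that $\mathbf H=(\Theta,g)$. Define
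$$
U:=\lfloor aX\rceil,\qquad V:=\lfloor a'X'\rceil,\qquad Z:=(U,V),\qquad S:=\lfloor U+gV\rceil .
$$
By (F2), $H[F]\approx H(S|\mathbf H)$. The vector $Z$ is a function of $(W,W',\Theta)$, so it is independent of $g$ given $\Theta$.

**Step 1: a conditionally independent copy.** Draw $Z^*=(U^*,V^*)$ from the conditional law of $Z$ given $(S,\mathbf H)$, independently of everything else. Then $H(Z^*|\Theta)=H(Z|\Theta)=H(Z|\mathbf H)$, and
$$
H(Z^*|Z,\mathbf H)=H(Z|S,\mathbf H)=H(Z|\mathbf H)-H(S|\mathbf H).
$$
Subtracting and applying the chain rule gives
$$
H(S|\mathbf H)=I(Z^*;Z,g\mid\Theta)=I(Z^*;Z\mid\Theta)+I(Z,Z^*;g\mid\Theta), \tag{9}
$$
where the last step uses $I(Z;g|\Theta)=0$.

Put $\delta_U:=U-U^*$ and $\delta_V:=V-V^*$. Both copies produce the same $S$, so
$$
|\delta_U(t)+g(t)\delta_V(t)|\le\sqrt2\qquad\text{for all } t. \tag{10}
$$

Let $\beta(t)$ be the least power of two that is at least $\max\{1,|\delta_U(t)|,|\delta_V(t)|\}$. Let $\gamma(t)$ be the least power of two that is at least $\max\{1,\sigma\beta(t)\}$. Since $Z^*$ has the same law as $Z$, the power constraint shows that $\beta$ and $\gamma$ are scales. Moreover, $\sigma\beta\le\gamma\le\beta$, so
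$$
|\beta|-|\gamma|\le\alpha L . \tag{11}
$$

**Step 2: the pair reveals the coefficient.** Given $\Theta$, the $g(t)$ are independent, with densities at most $1/(\pi\sigma^2)$. For fixed $(Z,Z^*)$, condition (10) confines $g(t)$ to a set whose probability given $\Theta$ is at most
$$
\min\Big\{1,\ \frac{2}{\sigma^2|\delta_V(t)|^2}\Big\}.
$$
A distribution supported on a set of reference probability $p$ has divergence at least $\log(1/p)$ from the reference. Hence
$$
I(Z,Z^*;g\mid\Theta)\ge\sum_t2\,\mathsf E\log\max\{1,\sigma|\delta_V(t)|\}-n .
$$
By (10), $\gamma(t)\le C(1+|g(t)|)\max\{1,\sigma|\delta_V(t)|\}$. It follows that
$$
I(Z,Z^*;g\mid\Theta)\gtrsim|\gamma| . \tag{12}
$$

**Step 3: the copy reveals the coarse signals.** Define
$$
Q:=\Big(\big\lfloor (U+\hat gV)/\gamma\big\rceil,\ \lfloor U/\beta\rceil,\ \lfloor V/\beta\rceil\Big).
$$
This is a function of $(Z,\Theta,\beta)$. Let $Q^*$ be the same function of $(Z^*,\Theta,\beta)$.

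By (10) and $\sigma\beta\le\gamma$,
$$
|\delta_U+\hat g\delta_V|\le\sqrt2+|\tilde g|\beta\le\sqrt2+(|\tilde g|/\sigma)\gamma .
$$
Also $|\delta_U|,|\delta_V|\le\beta$. So every component of the lattice vector $Q-Q^*$ has second moment at most $C$, and $H(Q|Z^*,\Theta,\beta)\le Cn$. Therefore
$$
I(Z^*;Z\mid\Theta)\ \ge\ I(Z^*;Q\mid\Theta,\beta)-H(\beta)\ \gtrsim\ H(Q\mid\mathbf H,\beta).
$$

Given $(Q,\mathbf H,\beta)$, the vectors $X/\beta$ and $X'/\beta$ are known up to $C\Delta^C$. The same is true of $F/\gamma$, because
$$
\frac{U+gV}{\gamma}=\frac{U+\hat gV}{\gamma}+\frac{\tilde g\beta}{\gamma}\cdot\frac V\beta,
\qquad\Big|\frac{\tilde g\beta}{\gamma}\Big|\le\Delta .
$$
By (F2), we conclude that $I(Z^*;Z|\Theta)\gtrsim H[F/\gamma,\ X/\beta,\ X'/\beta]$.

Given $W'$, the vectors $F/\gamma$ and $X/\gamma$ determine each other up to $C\Delta^C$. Using (F1) and the independence of $W$ and $W'$, we obtain
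$$
H[F/\gamma,\ X/\beta,\ X'/\beta]\ \ge\ H[X'/\beta]+H[F/\gamma\mid W']\ \gtrsim\ e_\beta(X')+e_\gamma(X).
$$
Conditioning on $W$ instead gives the lower bound $e_\beta(X)+e_\gamma(X')$. Averaging the two bounds,
$$
I(Z^*;Z\mid\Theta)\gtrsim\tfrac12\big(e_\beta(X)+e_\beta(X')+e_\gamma(X)+e_\gamma(X')\big). \tag{13}
$$

**Step 4: conclusion.** Write $\phi(\beta):=|\beta|+e_\beta(X)+e_\beta(X')$. Combining (9), (12) and (13), and then using (11), gives
$$
H[F]\ \gtrsim\ \frac{\phi(\beta)+\phi(\gamma)}2-\frac{|\beta|-|\gamma|}2\ \ge\ \min\{\phi(\beta),\phi(\gamma)\}-\frac{\alpha L}2 .
$$
One of the two scales therefore satisfies the claim. ∎

### C. Proof of Lemma 3

We use the following result of Cadambe and Jafar [1].

> For every $j\ge1$ there are beamforming matrices $\mathbf V_1,\mathbf V_2,\mathbf V_3$ over $2j+1$ slots, each with at least $j$ columns, whose entries are rational functions of the cross gains. For almost every channel, each RX $k$ has a linear filter that annihilates $h_{kl}\mathbf V_l$ for $l\ne k$ and maps $h_{kk}\mathbf V_k$ to a matrix of rank at least $j$.

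We superpose two layers over a frame of $T(2j+1)$ slots.

**Upper layer.** Split the frame into groups of $T$ slots, and let $\rho:=P^{a/2}\log P$. For each group and each $\mu\in\mathcal M_l$, TX $l$ draws an independent symbol $s$ uniformly from
$$
\{s\in\rho\,\mathbb Z[i]:\ |s|\le\sqrt P/\log P\}.
$$
In slot $t$ of the group it sends $\mu(t)s$, or zero if $|\mu(t)|^2>\log P$. Each symbol has entropy $(1-a)\log P-o(\log P)$, and the layer has power $O(P/\log P)$.

**Lower layer.** This layer is omitted if $a=0$. Otherwise, split the frame into groups of $2j+1$ slots. In each group, TX $l$ evaluates $\mathbf V_l$ at the estimates, scales it to unit Frobenius norm, and uses it to send independent $\mathcal{CN}(0,P^a/2)$ symbols. The total power is at most $P$ for large $P$.

**Decoding.** We may realize the estimates as
$$
\hat h=(1-\sigma^2)h+\sigma\sqrt{1-\sigma^2}\,w ,
$$
with $w\sim\mathcal{CN}(0,1)$ independent of $h$. Fix a realization of $(h,w)$ outside a null set, and let $P\to\infty$. The constants below may depend on this realization. For large $P$, no upper-layer signal is set to zero.

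In each group of $T$ slots, RX $k$ receives the upper layer as a matrix times a vector. The columns of the matrix are the distinct received monomials, evaluated over the $T$ slots. Distinct monomials are linearly independent functions, and there are at most $T$ of them. So some maximal minor is a nonzero rational function of the gains, and the matrix has full column rank almost surely.

The entries of the vector are sums of aligned symbols, and they lie in $\rho\,\mathbb Z[i]$. Let $q$ collect these entries over the frame. The desired upper-layer symbols $s_k$ appear as separate entries of $q$.

The lower layer and the noise have variance $O(P^a)=o(\rho^2)$. Zero-forcing followed by rounding therefore recovers $q$ with vanishing error probability. Since $q$ takes polynomially many values in $P$, Fano's inequality gives $H(q|Y_k)=o(\log P)$.

Given $q$, RX $k$ subtracts the upper layer and applies the filter of [1] for the true channel. If $a>0$, then $\hat h-h=O(\sigma)$, and the normalized beamformers are smooth near $h$. The residual interference thus has variance $O(P^a\sigma^2)=O(1)$, while the effective desired matrix converges to one of rank at least $j$. The desired lower-layer symbols $u_k$ therefore satisfy
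$$
I(u_k;Y_k|q)\ge Tja\log P-O(1).
$$

Since $s_k$ is a function of $q$ and $u_k$ is independent of $q$,
$$
\begin{aligned}
I(s_k,u_k;Y_k)&\ge H(s_k)+I(u_k;Y_k|q)-H(q|Y_k)\\
&\ge\big((2j+1)|\mathcal M_k|(1-a)+Tja\big)\log P-o(\log P).
\end{aligned}
$$
By Fatou's lemma, the same asymptotic bound holds after averaging over the channel. Random coding across frames, with each RX treating the other users as noise, then achieves
$$
d_k=(1-a)c_k+a\,\frac{j}{2j+1}.
$$
Letting $j\to\infty$ completes the proof. ∎
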